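# Codes on the Gilbert–Varshamov Bound with Linear Stopping Redundancy

Claude

*Autonomous unpublished manuscript*

*Abstract*—The *stopping redundancy* of a linear code is the least number of parity checks with which iterative decoding corrects every erasure pattern of size below the minimum distance. For asymptotically good codes of length $n$, the known general upper bounds are exponential in $n$, and a random linear code does need exponentially many checks. Schwartz and Vardy asked whether good codes can have polynomial stopping redundancy. We show that linear stopping redundancy is attainable even at the Gilbert–Varshamov bound. For all $0<\delta<1/2$, $\varepsilon>0$ and large $n$, there is a binary linear code of rate at least $1-h_2(\delta)-\varepsilon$ and minimum distance $\lceil\delta n\rceil$ that has a parity-check matrix with bounded row and column weights and stopping distance $\lceil\delta n\rceil$. The same code can be decoded from any $\lceil\delta n\rceil-1$ erasures in $\mathrm{poly}(1/\varepsilon)\,n$ operations. Over $\mathbb{F}_q$ with $q\ge3$, we reach the Gilbert–Varshamov bound when $\delta$ exceeds an explicit threshold, and an explicit smaller rate otherwise.

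## I. INTRODUCTION

An iterative erasure decoder repeatedly looks for a parity check that involves exactly one erased symbol, and solves for that symbol. It fails precisely when the erased positions contain a non-empty *stopping set*, that is, a set of columns of the parity-check matrix $H$ on which no row has weight one [3]. The least size of such a set is the *stopping distance* $s(H)$. As usual in this subject, the rows of $H$ must span the dual code but may be dependent.

The support of a codeword is a stopping set, so $s(H)$ is at most the minimum distance $d(\mathcal{C})$ of the code $\mathcal{C}$. Schwartz and Vardy [1] showed that equality can be reached by adding rows. They called the least number of rows needed the *stopping redundancy*, $\rho(\mathcal{C})$. For binary codes of length $n$ and distance $\delta n$, Han and Siegel [2] obtained an upper bound of order $2^{\delta n}$. Later general bounds [4]–[6] are also exponential. This is unavoidable, since $\rho(\mathcal{C})$ is exponential whenever both $\mathcal{C}$ and its dual are asymptotically good [1], as they are for a random linear code.

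Both [1] and [2] ask whether some asymptotically good family has polynomial stopping redundancy. Read literally, the question has a short answer. Take a low-density parity-check (LDPC) code with linear stopping distance $s$ [7], and form its direct sum with a repetition code of length $s$. This discards minimum distance until it matches what the decoder could already do. The substance of the question is how much rate and distance must be given up for an iterative decoder of polynomial size to reach the minimum distance. The natural benchmark is the Gilbert–Varshamov (GV) bound, the best asymptotic tradeoff known for binary codes.

Earlier constructions fall short of it. Gallager's regular LDPC codes approach the GV bound as their degrees grow [8], but at fixed rate their erasure threshold, and hence their relative stopping distance, tends to zero [9]. Zhu [10] showed that adding all dual codewords of weight up to a suitable multiple of $\log n$ leaves that threshold unchanged. Stopping sets of irregular and generalized ensembles are analyzed in [7], [11], and we know of no ensemble there whose stopping distance approaches the GV bound. Expander codes [12] with linear-time decoders reach the smaller Blokh–Zyablov bound [13]. Concatenated codes on the GV bound have been decoded up to half their distance at low rates [14], but by algebraic algorithms.

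We prove that, for binary codes, nothing has to be given up relative to this benchmark. At every rate there are codes arbitrarily close to the GV bound whose stopping distance equals their minimum distance, with a Tanner graph of linear size and bounded degrees.

The code is a multilevel concatenation in the sense of Blokh and Zyablov [15]. Its inner maps are independent and random, as in Thommesen's GV codes [16], and its outer codes are laid out on an expander as in Alon, Edmonds and Luby [17]. Linear-time erasure decoding of expander codes beyond their designed distance was studied in [18]. Low-dimensional subspaces have been used to analyze list decoding of LDPC codes [19] and of the Alon–Edmonds–Luby construction [20], [21]. The new step here is a union bound over families of subspaces that are only *locally* consistent. Every stopping set gives such a family, and the levels needed to exclude low-weight codewords turn out to exclude these families too.

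In Section II, we state the bounds, first for binary codes and then over $\mathbb{F}_q$, and compare them with known ones. In Section III, we construct the code and its redundant parity-check matrix. In Section IV, we show that the only small non-empty stopping set is the support of a planted codeword, and we give a decoder whose cost per symbol is polynomial in $1/\varepsilon$. Open problems are collected in Section V.

## II. UPPER BOUNDS

### A. Binary linear codes

Write $r(\mathcal{C})=\dim\mathcal{C}^\perp$, and let
$$h_q(x)=x\log_q(q-1)-x\log_q x-(1-x)\log_q(1-x).$$
The GV bound asserts the existence of codes over $\mathbb{F}_q$ with relative distance $\delta$ and rate $1-h_q(\delta)-o(1)$.

**Theorem 1** *Let $0<\delta<1/2$ and $\varepsilon>0$. There is a constant $c=c(\delta,\varepsilon)$ such that, for all sufficiently large $n$, some binary linear code $\mathcal{C}$ of length $n$ satisfies*
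$$r(\mathcal{C})\le(h_2(\delta)+\varepsilon)n,\qquad d(\mathcal{C})=\lceil\delta n\rceil,\qquad \rho(\mathcal{C})\le cn.\tag{1}$$
*Moreover, $s(H)=d(\mathcal{C})$ is attained by a parity-check matrix $H$ whose rows and columns all have weight at most $c$.* □

This is the case $q=2$ of Theorem 3 below. Letting $\varepsilon$ decrease slowly removes the gap to the GV bound.

**Corollary 2** *Let $0<\delta<1/2$, and let $f(n)\to\infty$ arbitrarily slowly. There are binary linear codes $\mathcal{C}_n$ of length $n$, minimum distance $\lceil\delta n\rceil$ and rate at least $1-h_2(\delta)-o(1)$ such that $\rho(\mathcal{C}_n)\le nf(n)$ for large $n$.* □

*Proof:* Choose $n_1<n_2<\cdots$ so that, for $n\ge n_\ell$, Theorem 1 applies with $\varepsilon=1/\ell$ and $f(n)\ge c(\delta,1/\ell)$. Use $\varepsilon=1/\ell$ for $n_\ell\le n<n_{\ell+1}$. ∎

*Remark* The order of growth of $\rho(\mathcal{C})$ in (1) is optimal, since $\rho(\mathcal{C})\ge r(\mathcal{C})\ge d(\mathcal{C})-1$. Replacing $h_2(\delta)$ by a smaller constant would improve the asymptotic GV bound itself. □

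**Example 1** At rate $1/2$, the GV bound gives $\delta\approx0.110$. The bound of [2] then gives a stopping redundancy of order $2^{0.110n}$. The analysis in [7] gives the $(3,6)$-regular ensemble a stopping distance of about $0.018n$. Theorem 1 gives stopping distance $0.11n$ with $O(n)$ checks. □

### B. Linear codes over $\mathbb{F}_q$

Put $\delta_2=0$. For $q\ge3$, let $\delta_q$ be the unique root of $1-x=q^{-x}$ in $(0,1-1/q)$. Define the continuous function
$$\gamma_q(\delta)=\begin{cases}h_q(\delta)&\text{if }\delta\ge\delta_q,\\[1mm] \dfrac{\delta}{\delta_q}\,h_q(\delta_q)+\delta\ln\dfrac{\delta_q}{\delta}&\text{if }\delta<\delta_q.\end{cases}\tag{2}$$

**Theorem 3** *Let $q$ be a prime power, $0<\delta<1-1/q$ and $\varepsilon>0$. There is a constant $c$ such that, for all sufficiently large $n$, there are a linear code $\mathcal{C}$ of length $n$ over $\mathbb{F}_q$ and a parity-check matrix $H$ for $\mathcal{C}$ with the following properties:*

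1) *$r(\mathcal{C})\le(\gamma_q(\delta)+\varepsilon)n$;*
2) *$s(H)=d(\mathcal{C})=\lceil\delta n\rceil$;*
3) *$H$ has at most $cn$ rows, and every row and column of $H$ has weight at most $c$.* □

The proof occupies Sections III and IV.

**Example 2** We have $\delta_3\approx0.174$ and $\delta_4=1/2$. Thus ternary codes reach the GV bound at all rates up to about $0.469$. For $q=3$ and $\delta=0.1$, Theorem 3 gives rate $0.6397$, against the GV value $0.6410$. □

## III. THE CONSTRUCTION

Fix $q$ and $\delta$. We write $[N]=\{1,\ldots,N\}$. For a set $S$ of coordinates, $\mathbb{F}_q^S$ is the space of vectors in $\mathbb{F}_q^n$ whose support lies in $S$.

### A. Choice of levels

For $0\le w\le1$, define
$$\phi(w)=\begin{cases}w&\text{if }w\le q\delta/(q-1),\\ w\,h_q(\delta/w)&\text{otherwise,}\end{cases}$$
$$\psi(w)=\begin{cases}1&\text{if }w\le\delta,\\ \min\bigl\{1,\ \max\{\delta/w,\ -\log_q(1-\delta/w)\}\bigr\}&\text{otherwise.}\end{cases}$$
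By the usual bound on the volume of a Hamming ball, a set of $wn$ coordinates supports at most $q^{n\phi(w)}$ vectors of weight at most $\delta n$.

**Lemma 4** *The function $\phi$ is non-decreasing and $\psi$ is non-increasing. Further,*
$$\phi(w)\le\int_0^w\psi,\qquad w\psi(w)\ge\delta\ \ \text{for }w\ge\delta,\qquad \int_0^1\psi=\gamma_q(\delta).\tag{3}$$

*Proof:* We have $h_q(x)-xh_q'(x)=-\log_q(1-x)$. Hence $\phi'(w)=1$ for $w\le\delta$, and $\phi'(w)=\min\{1,-\log_q(1-\delta/w)\}$ for $w>\delta$. Thus $0\le\phi'\le\psi$. All claims but the last now follow from the definitions.

The function $-\log_q(1-x)-x$ is strictly convex, vanishes at $0$ with slope $1/\ln q-1$, and is positive at $1-1/q$. So it is negative on $(0,\delta_q)$ and positive on $(\delta_q,1)$. Therefore $\psi(w)=\phi'(w)$ where $\delta/w\ge\delta_q$, and $\psi(w)=\delta/w$ elsewhere. Integration gives (2). ∎

*Remark* The coordinates will be divided into blocks. When a fraction $w$ of the blocks is unresolved, the decodable levels supply each of them with about $\psi(w)$ equations per symbol. The first relation in (3) is what the GV bound requires. The second says that these equations keep up with the average erasure density, at most $\delta/w$, of the unresolved blocks. For $q=2$ the second requirement costs nothing, because $-\log_2(1-x)>x$. □

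Let $L\ge4$ be an integer, which will be the number of levels. Set
$$\lambda=\frac1L,\qquad \eta=\min\Bigl\{\delta,\frac{\lambda^2}{600}\Bigr\},\qquad K=\Bigl\lceil\frac{2L}{\delta}\Bigr\rceil,\qquad \theta=\frac{\lambda\eta}{8K},$$
$$\Delta=\Bigl\lceil\frac{4(K+1)}{\theta^3}\Bigr\rceil,\qquad m=\Bigl\lceil\frac{K\Delta}{\theta}\Bigr\rceil,\qquad b=(L-2)m\Delta,\qquad T=\Bigl\lceil\frac{2K}{\theta}\Bigr\rceil.$$
For fixed $\delta$, the integers $K,\Delta,m,b,T$ are bounded by polynomials in $L$. We will use the immediate consequences
$$\lambda\delta K\ge2,\qquad K\Delta\le\theta m,\qquad \theta b\ge2K+2,\qquad 1/\Delta\le\theta\le\lambda/8,\tag{4}$$
$$mL\Delta=\frac{b}{1-2\lambda},\qquad (1-\theta)^2mL\Delta\ge(1+\lambda)b.\tag{5}$$

For $j\in[L]$, put
$$\tau_j=\sup\{w\in(0,1]:\psi(w)>(j-1)/L\},\qquad r_j=\min\{\Delta,\lceil(\tau_j+2\theta)\Delta\rceil\},$$
and let $J(w)=\{j\in[L]:\tau_j\ge w\}$.

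**Lemma 5** *Every $\tau_j$ is at least $\delta$. For $0\le w\le1$,*
$$|J(w)|\ge L\psi(w),\qquad \frac1L\sum_{j}\min\{\tau_j,w\}\ge\phi(w),\qquad \frac1L\sum_j\tau_j\le\gamma_q(\delta)+\lambda.\tag{6}$$

*Proof:* The first claim holds because $\psi=1$ on $[0,\delta]$. If $\psi(w)>(j-1)/L$, then $\tau_j\ge w$. Conversely, if $\tau_j>w$, then $\psi(w)>(j-1)/L$. Hence $|J(w)|\ge L\psi(w)$ for all $w$, and $|J(w)|\le L\psi(w)+1$ for all but finitely many $w$. Now use $\sum_j\min\{\tau_j,w\}=\int_0^w|J(u)|\,du$ and Lemma 4. ∎

### B. Two graphs

Let $N$ be a multiple of $L$. Marcus, Spielman and Srivastava [22, Theorem 1.1] proved that, for all $N$ and all $\Delta\ge3$, there is a $\Delta$-regular bipartite multigraph with $N$ vertices on each side whose nontrivial eigenvalues are at most $2\sqrt{\Delta-1}$ in absolute value. Fix such a graph.

Identify the left side with $[N]$, and call the right vertices *nodes*. Let $E(v)$ be the set of edges at node $v$, and let $i(e)$ be the left end of edge $e$. For $X\subseteq[N]$, let $n_X(v)$ be the number of $e\in E(v)$ with $i(e)\in X$.

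**Lemma 6** *Given any $K+1$ subsets of $[N]$, at least $(1-\theta)N$ nodes $v$ satisfy*
$$\bigl|\,n_X(v)-\Delta|X|/N\,\bigr|\le\theta\Delta/2\tag{7}$$
*for each of the given sets $X$.*

*Proof:* The eigenvalue bound gives
$$\sum_v\bigl(n_X(v)-\Delta|X|/N\bigr)^2\le4\Delta|X|(1-|X|/N)\le\Delta N.$$
So (7) fails for at most $4N/(\theta^2\Delta)\le\theta N/(K+1)$ nodes per set. ∎

We also need a standard unique-neighbor property (cf. [7], [12]). A proof is given in Appendix I.

**Lemma 7** *There are four partitions of $[N]$ into groups of size $L$ such that every non-empty $B\subseteq[N]$ with $|B|\le\eta N$ meets some group in exactly one element.* □

Fix four such partitions.

### C. The code and its parity-check matrix

**Construction 1** Let $n=Nb$, and let $d$ be an integer with $N\le d\le\delta n$. Divide the coordinates into $N$ *blocks* of size $b$, and write $x=(x_1,\ldots,x_N)$ with $x_i\in\mathbb{F}_q^b$. The first coordinate of a block is its *flag*, and $x_{i,1}$ denotes the flag entry of $x_i$.

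In each block $i$, fix a set $P_i$ of $\lfloor d/N\rfloor$ or $\lceil d/N\rceil$ coordinates that includes the flag, in such a way that $P=\bigcup_iP_i$ has size $d$. Let $p=(p_1,\ldots,p_N)$ be the indicator vector of $P$, and define
$$y_i(x)=x_i-x_{i,1}\,p_i .$$
Thus $y_i(x)$ depends linearly on $x_i$ alone, and it vanishes exactly when $x_i$ is a multiple of $p_i$.

For $j\in[L]$, let $\mathcal{M}_j$ be a Reed–Solomon code over $\mathbb{F}_{q^m}$ of length $\Delta$ and dimension $\Delta-r_j$. (It exists because $q^m\ge\Delta$, and it is the zero code if $r_j=\Delta$.) At each node $v$, identify its coordinates with $E(v)$. For each edge $e$ and each $j\in[L]$, choose an $\mathbb{F}_q$-linear map
$$A_{e,j}:\mathbb{F}_q^b\to\mathbb{F}_{q^m}$$
uniformly and independently at random.

Call block $i$ *defective* if there is a nonzero vector $u$, supported on $P_i$ with the flag removed, such that $A_{e,j}u=0$ whenever $i(e)=i$ and $r_j=\Delta$.

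The code $\mathcal{C}$ consists of all $x\in\mathbb{F}_q^n$ that satisfy the following *constraints*:

- (C1) $\bigl(A_{e,j}\,y_{i(e)}(x)\bigr)_{e\in E(v)}\in\mathcal{M}_j$, for each node $v$ and each $j\in[L]$;
- (C2) $\sum_{i\in Q}y_i(x)=0$, for each group $Q$ of the four partitions;
- (C3) $x_{i,1}=x_{i+1,1}$, for $1\le i<N$;
- (C4) $y_i(x)=0$, for each defective block $i$. □

Since $y_i(p)=0$ for all $i$ and all flags of $p$ equal $1$, the vector $p$ is a codeword of weight $d$. It is planted in order to make the minimum distance and the stopping distance exactly equal.

**Lemma 8** *With probability at least $7/8$, we have $r(\mathcal{C})\le(\gamma_q(\delta)+14\lambda)n$.*

*Proof:* We have $r_j\le(\tau_j+3\theta)\Delta\le(\tau_j+\lambda)\Delta$. By (5) and (6), the number of parity checks over $\mathbb{F}_q$ in (C1) is
$$Nm\sum_jr_j\le\frac{\gamma_q(\delta)+2\lambda}{1-2\lambda}\,n\le(\gamma_q(\delta)+8\lambda)n,$$
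where we used $\gamma_q(\delta)\le1$ and $\lambda\le1/4$. There are $4\lambda n$ checks in (C2), and fewer than $N\le\lambda n$ in (C3).

It remains to count defective blocks. At least $|J(1)|\ge L\psi(1)\ge L\delta$ levels have $r_j=\Delta$. So a fixed nonzero $u$ satisfies the equations in the definition of a defective block with probability at most $q^{-\delta Lm\Delta}\le q^{-(1+2\lambda)\delta b}$. Since $|P_i|-1\le\delta b$, a block is defective with probability at most $q^{-2\lambda\delta b}$. By (4), this is at most $2^{-1/\theta}\le\theta\le\lambda/8$. By Markov's inequality, with probability at least $7/8$ at most $\lambda N$ blocks are defective, and (C4) then has at most $\lambda n$ checks. ∎

**Construction 2** The *scope* of a constraint is the set of blocks that appear in its statement. Call two blocks adjacent if they lie in a common scope, and measure the distance between blocks in the resulting graph.

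For $i\in[N]$ and $t\ge0$, let $\mathcal{D}_i^t\subseteq\mathcal{C}^\perp$ be the span of the parity checks of all constraints whose scope contains a block at distance less than $t$ from $i$. The rows of $H$ are the nonzero vectors of $\bigcup_i\mathcal{D}_i^T$. □

**Lemma 9** *The matrix $H$ is a parity-check matrix for $\mathcal{C}$. It has at most $cn$ rows, and its row and column weights are at most $c$, where $c$ does not depend on $N$.*

*Proof:* The rows lie in $\mathcal{C}^\perp$ and include all the defining checks. At most $D=\Delta^2+4L+3$ blocks are within distance $1$ of a given block, so at most $D^T$ are within distance $T$. The space $\mathcal{D}_i^T$ is supported on the blocks within distance $T$ of $i$. It therefore has at most $q^{bD^T}$ vectors, each of weight at most $bD^T$. A given coordinate lies in the support of at most $D^T$ of these spaces. We may take $c=D^Tq^{bD^T}$. ∎

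## IV. STOPPING SETS

### A. Locally consistent subspaces

The following object describes a decoder that has almost stopped making progress. The subspace $V_i$ records remaining uncertainty about $y_i$. The free blocks are those where the uncertainty is large or still changing.

**Definition 1** A *configuration* consists of a set $Z\subseteq[N]$ with $|Z|\le\theta N/2$, and subspaces $V_1,\ldots,V_N\subseteq\mathbb{F}_q^b$ of dimensions $k_i\le K$, such that

1) more than $\eta N$ of the $V_i$ are nonzero;
2) for some set $S$ of at most $\delta n$ coordinates, $V_i\subseteq y_i(\mathbb{F}_q^S)$ for all $i$.

Block $i$ is *free* if $i\in Z$ or $k_i=K$. The configuration is *consistent* if the following holds. For every node $v$, level $j$, edge $e\in E(v)$ and vector $u\in V_{i(e)}$, there is a codeword $z\in\mathcal{M}_j$ such that
$$z_e=A_{e,j}u,\qquad z_f\in A_{f,j}V_{i(f)}\ \text{ for all }f\in E(v)\text{ with }i(f)\text{ not free}.$$
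□

The set of configurations does not depend on the random maps. Only consistency does.

**Lemma 10** *With probability at least $1-q^{-\lambda\eta n/2}$, no configuration is consistent.*

*Proof:* Call $(Z,k_1,\ldots,k_N)$ the *type* of a configuration, and fix a type. For $\kappa\in[K]$, let $I_\kappa=\{i:k_i\ge\kappa\}$ and $w_\kappa=|I_\kappa|/N$. Then $w_1\ge\cdots\ge w_K$ and $w_1>\eta$. Put $J=J(w_K)$ and
$$g=\frac1L\sum_{\kappa=1}^K\ \sum_{j\in J}\min\{\tau_j,w_\kappa\}.$$

*Step 1: the probability that a given configuration is consistent.* Call a node *typical* if (7) holds for $X=Z,I_1,\ldots,I_K$. By Lemma 6, at least $(1-\theta)N$ nodes are typical. At a typical node $v$,
$$n_Z(v)\le\theta\Delta,\qquad |n_{I_\kappa}(v)-w_\kappa\Delta|\le\theta\Delta .$$
Order $E(v)$ by listing first the edges to $Z$, and then the others by non-increasing $k_{i(e)}$, with ties broken in a fixed way. For $j\in J$, let $F=F(v,j)$ consist of the first $r_j$ edges.

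The set $F$ contains every edge of $E(v)$ that leads to a free block. This is clear if $r_j=\Delta$. Otherwise it follows from
$$r_j\ge(\tau_j+2\theta)\Delta\ge(w_K+2\theta)\Delta\ge n_Z(v)+n_{I_K}(v).$$

Next, for each $\kappa$, the set $F$ contains at least $(\min\{\tau_j,w_\kappa\}-\theta)\Delta$ edges to $I_\kappa$. This is clear if it contains all the edges from $v$ to $I_\kappa$. If it misses one, then $r_j<\Delta$ and, by the ordering, every edge of $F$ leads to $Z$ or to $I_\kappa$. In that case at least $r_j-\theta\Delta\ge\tau_j\Delta$ of them lead to $I_\kappa$. Summing over $\kappa$ and over $j\in J$, we obtain for every typical $v$
$$\sum_{j\in J}\ \sum_{e\in F(v,j)}k_{i(e)}\ge L\Delta\,(g-K\theta).\tag{8}$$

Since $\mathcal{M}_j$ is an MDS code of redundancy $r_j$, the complement of $F$ is an information set. So there are scalars $\mu_{ef}\in\mathbb{F}_{q^m}$ such that $z_e=\sum_{f\in E(v)\setminus F}\mu_{ef}z_f$ for all $z\in\mathcal{M}_j$ and $e\in F$. No edge of $E(v)\setminus F$ leads to a free block. Hence consistency implies
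$$A_{e,j}V_{i(e)}\subseteq\sum_{f\in E(v)\setminus F}\mu_{ef}\,A_{f,j}V_{i(f)}\qquad\text{for all }e\in F.\tag{9}$$
The right side is an $\mathbb{F}_q$-subspace of $\mathbb{F}_{q^m}$ of dimension at most $K\Delta\le\theta m$.

Condition on all the maps except the $A_{e,j}$ with $j\in J$ and $e\in F(v,j)$ for a typical $v$. This fixes every right side in (9). The remaining maps are independent and uniform, and $A_{e,j}$ satisfies (9) with probability at most $q^{-(1-\theta)mk_{i(e)}}$. If $g\ge K\theta$, then (8) and (5) give
$$\Pr(\text{consistent})\le q^{-(1-\theta)^2NmL\Delta(g-K\theta)}\le q^{-(1+\lambda)(g-K\theta)n}.$$
If $g<K\theta$, the last expression exceeds $1$ and is a valid bound as well. As $(1+\lambda)K\theta\le\lambda\eta/4$, in both cases
$$\Pr(\text{consistent})\le q^{-((1+\lambda)g-\lambda\eta/4)n}.\tag{10}$$

*Step 2: the number of configurations of the given type.* Recall that $y_i(x)$ depends only on $x_i$. By condition 2) of Definition 1, there are vectors $x^{(1)},\ldots,x^{(K)}\in\mathbb{F}_q^S$ such that $x^{(\kappa)}$ vanishes outside the blocks of $I_\kappa$ and, for each $i$, the vectors $y_i(x^{(1)}),\ldots,y_i(x^{(k_i)})$ form a basis of $V_i$. These $K$ vectors and the type determine the configuration.

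We may count the vectors one at a time, using the fact that each has weight at most $\delta n$. We may also choose $S$ first, in at most $2^n\le q^n$ ways, and then choose $K$ vectors in $\mathbb{F}_q^S$. Thus the number of configurations of this type is at most $q^{\sigma n}$, where
$$\sigma=\min\Bigl\{\sum_{\kappa=1}^K\phi(w_\kappa),\ \ 1+K\delta\Bigr\}.\tag{11}$$

*Step 3: comparison.* We claim that
$$(1+\lambda)g-\sigma\ge\lambda\eta.\tag{12}$$
First suppose $w_K\le\delta$. Then $J=[L]$, and Lemma 5 gives $g\ge\sum_\kappa\phi(w_\kappa)$. This sum is at least $\sigma$. It is also at least $\phi(w_1)\ge\phi(\eta)=\eta$. So (12) holds.

Now suppose $w_K>\delta$. Every term in the definition of $g$ is at least $w_K$, so (6) and (3) give $g\ge Kw_K\psi(w_K)\ge K\delta$. Hence $(1+\lambda)g-\sigma\ge\lambda K\delta-1\ge1$, and (12) holds again.

By (10)–(12), some configuration of the given type is consistent with probability at most $q^{-3\lambda\eta n/4}$. By (4), the number of types is at most $(2K+2)^N\le q^{\theta n}\le q^{\lambda\eta n/4}$. A union bound completes the proof. ∎

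We have $\lambda\eta n/2=4K\theta n\ge\theta b\ge2$. So the conclusions of Lemmas 8 and 10 hold together with probability at least $1-1/8-1/4>1/2$. From now on, we fix maps $A_{e,j}$ for which both hold.

**Lemma 11** *Let $S$ be a set of at most $\delta n$ coordinates. Suppose that subspaces $U_i^t$, for $i\in[N]$ and $0\le t\le T$, satisfy the following conditions:*

1) *$U_i^T\subseteq\cdots\subseteq U_i^1\subseteq U_i^0\subseteq y_i(\mathbb{F}_q^S)$;*
2) *for every $t<T$, node $v$, level $j$, edge $e\in E(v)$ and $u\in U_{i(e)}^{t+1}$, there is $z\in\mathcal{M}_j$ with $z_e=A_{e,j}u$ and $z_f\in A_{f,j}U_{i(f)}^t$ for all $f\in E(v)$.*

*Then $U_i^T\ne0$ for at most $\eta N$ blocks $i$.*

*Proof:* Let $k_i^t=\min\{K,\dim U_i^t\}$. The sum $\sum_ik_i^t$ is non-increasing in $t$ and lies between $0$ and $KN$. So for some $t<T$, it drops by at most $KN/T\le\theta N/2$ from step $t$ to step $t+1$. Let $Z=\{i:k_i^{t+1}<k_i^t\}$, so that $|Z|\le\theta N/2$. For every $i$, choose a subspace $V_i\subseteq U_i^{t+1}$ of dimension $k_i^{t+1}$.

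If the conclusion fails, more than $\eta N$ of the $V_i$ are nonzero, and we have a configuration. For a block that is not free, $k_i^t=k_i^{t+1}<K$, and therefore $V_i=U_i^{t+1}=U_i^t$. Condition 2) now says that the configuration is consistent. This contradicts the choice of the maps. ∎

### B. Stopping distance

**Theorem 12** *The only non-empty stopping set of $H$ of size at most $\delta n$ is $P$. Consequently, $s(H)=d(\mathcal{C})=d$.*

*Proof:* Let $S$ be a stopping set with $|S|\le\delta n$, and let $S_i$ be its part in block $i$. For $0\le t\le T$, define
$$X_i^t=\mathbb{F}_q^S\cap(\mathcal{D}_i^t)^\perp,\qquad U_i^t=y_i(X_i^t).$$
If $i'$ is equal or adjacent to $i$, then $\mathcal{D}_{i'}^t\subseteq\mathcal{D}_i^{t+1}$, so
$$X_i^{t+1}\subseteq X_{i'}^t.\tag{13}$$
This gives condition 1) of Lemma 11. For condition 2), write $u=y_{i(e)}(x)$ with $x\in X_{i(e)}^{t+1}$, and take $z=(A_{f,j}\,y_{i(f)}(x))_{f\in E(v)}$. The vector $x$ satisfies (C1) at $v$, so $z\in\mathcal{M}_j$. By (13), $y_{i(f)}(x)\in U_{i(f)}^t$ for all $f\in E(v)$. Thus Lemma 11 applies.

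We need two more facts.

Fact 1: *If $U_i^t=0$ for some $t\le T$, then $S_i=\emptyset$ or $S_i=P_i$.* Let $a\in S_i$. Suppose every $x\in X_i^t$ had $x_a=0$. By duality in $\mathbb{F}_q^S$, some vector of $\mathcal{D}_i^t$ would restrict on $S$ to the unit vector at $a$. That vector is a row of $H$, which is impossible since $S$ is a stopping set. So some $x\in X_i^t$ has $x_a\ne0$. As $y_i(x)=0$, the block $x_i$ is a nonzero multiple of $p_i$. Hence $a\in P_i\subseteq S_i$. Since $a$ was arbitrary, a non-empty $S_i$ equals $P_i$.

Fact 2: *If $S_i\subseteq P_i$, then $U_i^1=0$.* Let $x\in X_i^1$. If block $i$ is defective, then $y_i(x)=0$ by (C4). Otherwise, note that $y_i(x)$ is supported on $P_i$ with the flag removed. By (C1), $A_{e,j}\,y_i(x)=0$ whenever $i(e)=i$ and $r_j=\Delta$. Since the block is not defective, $y_i(x)=0$.

Let $B$ be the set of blocks for which $S_i$ is neither empty nor $P_i$. By Fact 1 and Lemma 11, $|B|\le\eta N$. Suppose $B\ne\emptyset$. By Lemma 7, some group $Q$ meets $B$ in a single block $i$. Let $x\in X_i^2$. For every other $i'\in Q$, (13) and Fact 2 give $y_{i'}(x)=0$. Then (C2) gives $y_i(x)=0$. Thus $U_i^2=0$, and Fact 1 contradicts $i\in B$.

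Hence every $S_i$ is empty or equal to $P_i$. The checks (C3) are rows of $H$, so $S$ contains either all the flags or none. Therefore $S=\emptyset$ or $S=P$.

Finally, $P$ is the support of the codeword $p$ and has size $d\le\delta n$. Thus $d=s(H)\le d(\mathcal{C})\le d$. ∎

*Proof of Theorem 3:* Choose $\delta'$ with $\delta<\delta'<\min\{2\delta,1-1/q\}$ and $\gamma_q(\delta')\le\gamma_q(\delta)+\varepsilon/3$. Take the parameters of Section III with $\delta'$ in place of $\delta$ and with $L=\max\{4,\lceil42/\varepsilon\rceil\}$. Let $n'=Nb$ be the largest multiple of $Lb$ not exceeding $n$, and let $d=\lceil\delta n\rceil$. We have $N\le d$ because $b\ge K\ge1/\delta$, and $d\le\delta'n'$ for large $n$.

Apply Constructions 1 and 2 at length $n'$. Append $n-n'$ coordinates, each forced to zero by a check of weight one. No stopping set contains any of them. By Lemma 8, the redundancy is at most $(\gamma_q(\delta)+2\varepsilon/3)n+Lb$, which gives 1) for large $n$. Theorem 12 gives 2), and Lemma 9 gives 3). ∎

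### C. Decoding complexity

Since $H$ has bounded weights, the ordinary iterative decoder runs in time $O(n)$. The constant in Lemma 9 is, however, doubly exponential in a power of $1/\varepsilon$. A decoder that stores subspaces avoids this cost.

**Theorem 13** *For fixed $q$ and $\delta$, the codes constructed for Theorem 3 can be decoded deterministically from any $\lceil\delta n\rceil-1$ erasures with $\mathrm{poly}(1/\varepsilon)\,n$ field and memory operations.*

*Proof:* The appended coordinates are zero, so it suffices to treat Construction 1. Let $x^*$ be the transmitted codeword and $S$ the erased set, with $|S|<d$. Let $Y_i^0$ be the affine space of values $y_i(x)$, where $x$ ranges over the vectors that agree with $x^*$ outside $S$.

For $t=0,\ldots,T-1$, let $Y_i^{t+1}$ be the set of $u\in Y_i^t$ with the following property. For every level $j$ and every edge $e$ from $i$ to a node $v$, there is $z\in\mathcal{M}_j$ with $z_e=A_{e,j}u$ and $z_f\in A_{f,j}Y_{i(f)}^t$ for all $f\in E(v)$. This set is a projection of the solution space of a linear system of size $\mathrm{poly}(L)$. So it is an affine space, and it can be computed in $\mathrm{poly}(L)$ operations.

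By induction, $y_i(x^*)\in Y_i^t$ for all $t$. The subspaces $U_i^t=Y_i^t-y_i(x^*)$ satisfy condition 1) of Lemma 11. They also satisfy condition 2), as we see by subtracting from $z$ the codeword of $\mathcal{M}_j$ that $x^*$ induces at $v$. Hence, after $T$ rounds, all but at most $\eta N$ of the values $y_i(x^*)$ are known.

By Lemma 7, as long as some value is unknown, some group contains exactly one unknown value, and (C2) determines it. Keeping a queue of such groups, we recover all the values in $\mathrm{poly}(L)\,N$ operations.

Since $|S|<|P|$, some coordinate of $P$ is not erased. If it lies in block $i$, the relation $x_i^*=y_i(x^*)+x_{i,1}^*\,p_i$ at that coordinate gives the flag value. All flags are equal by (C3), so the same relation then gives every block of $x^*$. ∎

## V. CONCLUSION

Binary codes of every rate can approach the GV bound and have stopping redundancy linear in their length, with checks of bounded weight. This answers the question of [1], [2] at the best known tradeoff between rate and distance. The exponential stopping redundancy of a random linear code is therefore not forced by its rate and distance.

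The codes come from a random choice, and we have no efficient way to certify that choice. The constant $c$ is also very large, and it would be interesting to find the least number of checks needed at a given gap to the GV bound.

For $q\ge3$ and $\delta<\delta_q$, our rate is below the GV bound. As $q\to\infty$, it tends to $1-\delta-\delta\ln(1/\delta)$, whereas the GV bound tends to the Singleton bound $1-\delta$. We have no converse, and we leave open whether this loss is necessary for codes with polynomial stopping redundancy.

## APPENDIX I
## PROOF OF LEMMA 7

Choose four partitions independently and uniformly. Fix a set $B$ of size $s$ with $1\le s\le N/(600L^2)$.

Generate one partition by placing the elements of $[N]$ one at a time into $N/L$ groups of $L$ slots, beginning with the elements of $B$. Given the earlier placements, an element of $B$ lands in an already occupied group with probability at most $sL/(N-s)\le\beta$, where $\beta=2sL/N\le1$.

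If no group meets $B$ in exactly one element, then $B$ occupies at most $s/2$ groups. So at least $s/2$ of its elements land in already occupied groups, which has probability at most $2^s\beta^{s/2}$. For all four partitions together, the probability is at most $(8sL/N)^{2s}$.

Using $\binom Ns\le(\mathrm{e}N/s)^s$, the probability that some $B$ violates the lemma is at most
$$\sum_{1\le s\le N/(600L^2)}\Bigl(\frac{64\,\mathrm{e}\,L^2s}{N}\Bigr)^s\le\sum_{s\ge1}3^{-s}<1.$$
∎
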